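\documentclass{article}
\usepackage{amsmath, amssymb, mathrsfs, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\partial_{\bar z}}

\title{Approximate solutions show that corners scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
Bl{\aa}sten, P\"aiv\"arinta and Sylvester proved that a smooth
penetrable medium with a rectangular corner scatters every incident
wave, because its interior transmission eigenfunctions cannot be
continued past the corner. We give a short proof of their theorem in
every dimension $n\ge2$. Apart from the analyticity of incident waves,
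it uses only integration by parts, Taylor's formula, dominated
convergence, and an integral over a quarter plane.

\section{Introduction}
A penetrable ball can be invisible to a well chosen wave. At certain
wavenumbers, a Bessel function times a spherical harmonic passes
through it and leaves no trace outside \cite{ColtonMonk}.
Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a
single right angle corner makes this impossible, whatever the wave and
the wavenumber. A recent account of the subject is \cite{CVsurvey}.

The proof in \cite{BPS} integrates the incident wave against complex
geometric optics solutions which decay away from the corner. It has
two long steps. One constructs exact solutions whose remainders are
small in $L^p$ for some $p>n$. The other shows that the Laplace
transform, over an orthant, of a nonzero harmonic polynomial cannot
vanish on the whole cone $\rho\cdot\rho=0$.

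P\"aiv\"arinta, Salo and Vesalainen \cite{PSV} obtained the solutions
from uniform Sobolev estimates and treated convex corners in the plane
(see also \cite{HSV}). Another family of exact solutions in the plane
is used in \cite{Xiao,RuffXiao}. In dimensions two and three, Elschner
and Hu gave a power series proof for real analytic media \cite{EH1},
and a proof for H\"older continuous media which rests on the theory of
boundary value problems in weighted spaces on cones \cite{EH2}. Free
boundary regularity theory applies where the incident wave is nonzero
\cite{CV,SS1}. Salo and Shahgholian \cite{SS2} removed that
restriction for edges in every dimension, by means of $C^{1,1}$
estimates, a monotonicity formula, and a classification of blowups.

We keep the plan of \cite{BPS}, and make two changes which remove its
two long steps. First, we do not ask the test functions to solve the
equation. Their error is only ever integrated against one fixed
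function, so it suffices that the error decay like a high power of the
large parameter. A finite sum, found by taking antiderivatives of
polynomials, achieves this. No operator is inverted and no elliptic
estimate is needed. Second, we let the test functions concentrate on a
piece of an edge beside the corner, rather than at the corner itself.
The variables along the edge become parameters, and the algebra
reduces, in every dimension, to two linear equations in two unknowns.

Each of these devices has a history. The finite sum is the classical
expansion of geometric optics \cite{KellerLewis} with a complex phase.
Such approximate solutions, with $\bar\partial$ transport equations,
are familiar from the Calder\'on problem \cite{GU,KSU}. Edges are
reduced to plane corners by integration along the edge in \cite{EH2}
and \cite{Blasten}. Lemma \ref{taylor} is a variant of a lemma in
\cite{BPS}, and Theorem \ref{laplace} is essentially the plane case of
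the nonvanishing results in \cite{BPS,PSV}. We prove both here. Our
contribution is the observation that these devices, used together,
leave no remainder to construct. The argument depends on the
smoothness assumed in \cite{BPS}, and does not recover the later
extensions to H\"older continuous media.

\medskip
We now fix the model. Let $n\ge2$, and let the \emph{contrast} $m$ be
bounded and compactly supported in $\R^n$. An \emph{incident wave} is
a solution of
\begin{equation}\label{free}
(\Delta+k^2)v=0.
\end{equation}
For $k>0$, an incident wave on $\R^n$ produces a \emph{scattered wave}
$u\in H^2_{loc}(\R^n)$, the outgoing solution of
\begin{equation}\label{scat}
\big(\Delta+k^2(1-m)\big)u=k^2mv.
\end{equation}
The relative scattering operator sends $g\in L^2(S^{n-1})$ to the far
field of the wave scattered from
$v(x)=\int_{S^{n-1}}g(\theta)e^{ik\theta\cdot x}\,d\sigma(\theta)$.
If it fails to be injective, $k$ is a \emph{non-scattering
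wavenumber}.

The \emph{interior transmission problem} in a bounded open set
$\Omega$ asks for
\begin{equation}\label{itp}
u\in H^2_0(\Omega),\quad v\in L^2(\Omega)\quad
\text{satisfying \eqref{free} and \eqref{scat} in }\Omega.
\end{equation}
Membership in $H^2_0(\Omega)$, the closure of $C_c^\infty(\Omega)$ in
$H^2(\Omega)$, expresses the vanishing of the Cauchy data of $u$. A
solution with $v\not\equiv0$ is a pair of \emph{interior transmission
eigenfunctions}.\footnote{It is the same to ask that $(u,v)\ne(0,0)$.
If $v=0$, the extension of $u$ by zero is a compactly supported
solution of $(\Delta+k^2(1-m))u=0$, and vanishes by unique
continuation.}

\section{Every Corner Scatters}
Here is the theorem of \cite{BPS}.

\begin{theorem}\label{main}
Let $k\neq0$ and let $K\subset\R^n$ be a closed $n$-dimensional
rectangle. Assume that
\begin{enumerate}[i)]
\item $m=\chi_K\varphi$, where $\varphi\in C^\infty(\R^n)$ is nonzero
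at a corner $x_0$ of $K$;
\item $(u,v)$ solves \eqref{itp}, where $\Omega$ is the interior of
$\supp m$ or the interior of $K$, and $v$ is not identically zero on
the component of $\Omega$ which reaches $x_0$.
\end{enumerate}
Then $v$ has no extension, as a solution of \eqref{free}, to an open
neighborhood of $x_0$.
\end{theorem}

For connected $\Omega$, item ii) just says that $(u,v)$ is a pair of
eigenfunctions. For disconnected $\Omega$ it excludes only a $v$ which
is zero near the corner, and so extends by zero. That case is tacitly
excluded in \cite{BPS} too, where the proof starts from the first
nonzero Taylor term of $v$ at $x_0$.

\begin{corollary}
If $m$ satisfies i) and $k>0$, every nonzero incident wave on $\R^n$
produces a nonzero far field. In particular, there are no
non-scattering wavenumbers.
\end{corollary}
\begin{proof}
Rellich's lemma \cite{ColtonKress} states that an outgoing solution of
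\eqref{free} outside a ball vanishes there if its far field is zero.
So a scattered wave $u$ with zero far field vanishes outside a ball
and, by analyticity, on the connected set $\R^n\setminus K$. As
$u\in H^2_{loc}(\R^n)$, the pair $(u,v)$ solves \eqref{itp} in the
interior of $K$. The wave $v$ is analytic and nonzero, so it is not
identically zero in $K$, and it is defined on all of $\R^n$. Theorem
\ref{main} forbids this.
\end{proof}

The proof of Theorem \ref{main} starts from Green's formula. Let
\[
L=\Delta+q,\qquad q=k^2(1-\varphi).
\]
Since $m=\varphi$ in $\Omega$, equation \eqref{scat} reads
$Lu=k^2\varphi v$ there. Since $u\in H^2_0(\Omega)$, two integrations
by parts give
\begin{equation}\label{green}
k^2\int_\Omega\varphi\,v\,w=\int_\Omega u\,Lw
\qquad\text{for every }w\in C^\infty(\R^n).
\end{equation}
We will choose $w$ so that the right side is negligible, while the
left side picks out the first Taylor term of $v$ across an edge of
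$K$.

Write $x=(z,y)$, with $z=x_1+ix_2\in\C$ and $y\in\R^{n-2}$, and let
$dA=dx_1dx_2$. When $n=2$, functions of $y$ are constants and
integrals in $y$ are omitted. After a rigid motion, $x_0=0$, and $K$
lies in $S\times[0,\infty)^{n-2}$ and coincides with that set near the
origin. Here $S$ is the quarter plane
\[
S=\{re^{i\theta}\mid r\ge0,\ |\theta|\le\pi/4\}.
\]
Thus
\begin{equation}\label{decay}
|e^{-\tau z}|\le e^{-\tau|z|/2}\qquad\text{for }z\in S,\ \tau>0.
\end{equation}
The test functions are provided by the following theorem, proved in
Section \ref{secApprox}. Constants $C$ never depend on $\tau$.

\begin{theorem}\label{approx}
Let $\psi\in C_c^\infty(\R^{n-2})$ and let $M\ge1$ be an integer.
There are $a_1,\dots,a_M\in C^\infty(\R^n)$, independent of $\tau$ and
zero for $y\notin\supp\psi$, such that
\begin{equation}\label{w}
w_\tau=e^{-\tau z}\Big(\psi(y)+\frac{a_1}{\tau}+\dots
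+\frac{a_M}{\tau^M}\Big)
\end{equation}
satisfies $|Lw_\tau|\le C\tau^{-M}$ on $K$ for all $\tau\ge1$.
\end{theorem}

Next we expand an incident wave in the two variables $x_1,x_2$ only.

\begin{lemma}\label{taylor}
Let $v\not\equiv0$ solve \eqref{free} in an open ball $B$ centered at
the origin. Let $Y=(0,\delta)^{n-2}$, with $\delta>0$ so small that
$\{|z|\le\delta\}\times\overline Y\subset B$. Then, for some $N\ge0$,
\begin{equation}\label{expansion}
|v(z,y)-P(z,y)|\le C|z|^{N+1}\qquad\text{for }|z|<\delta,\ y\in Y,
\end{equation}
where $P(\cdot,y)$ is a homogeneous harmonic polynomial of degree $N$
in $x_1,x_2$. Its coefficients are smooth and bounded on $Y$, and are
not all identically zero.
\end{lemma}
\begin{proof}
For $y\in Y$, let $P_j(\cdot,y)$ be the term of degree $j$ in the
Taylor series of $v(\cdot,y)$ at $z=0$. Solutions of \eqref{free} are
real analytic, so $v$ cannot vanish to infinite order on
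$\{0\}\times Y$. Hence there is a least $N$ with $P_N\not\equiv0$, and
Taylor's formula gives \eqref{expansion} with $P=P_N$. If $N<2$, then
$P(\cdot,y)$ is affine and so harmonic. If $N\ge2$, the terms of
degree $N-2$ in \eqref{free} give
\[
(\partial_1^2+\partial_2^2)P_N=-(\Delta_y+k^2)P_{N-2}=0.\qedhere
\]
\end{proof}

The last ingredient, proved in Section \ref{secLaplace}, says that two
values of the Laplace transform determine such a polynomial.

\begin{theorem}\label{laplace}
If $P$ is a homogeneous harmonic polynomial on $\R^2$ and
\[
\int_Se^{-z}P\,dA=\int_Se^{-\bar z}P\,dA=0,
\]
then $P=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $v$ extends to a ball $B$ centered at the corner. Shrink
$B$ so that, within it, $\varphi$ has no zeros and $K$ coincides with
$S\times[0,\infty)^{n-2}$. Then $\Omega\cap B$ is the interior of
$K\cap B$. By ii) and the analyticity of $v$ in $\Omega$, the
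extension is not identically zero, so Lemma \ref{taylor} provides
$\delta$, $Y$, $N$ and $P$.

Fix $\psi\in C_c^\infty(Y)$, and take $w_\tau$ from Theorem
\ref{approx} with $M=N+3$. Since $u\in L^1(\Omega)$ and $k\ne0$,
formula \eqref{green} gives
\[
\int_\Omega\varphi\,v\,w_\tau=O(\tau^{-N-3})
\qquad\text{as }\tau\to\infty.
\]
By \eqref{decay}, the part of $\Omega$ where $|z|\ge\delta$
contributes at most $Ce^{-\tau\delta/2}\|v\|_{L^1(\Omega)}$, and
$w_\tau=0$ unless $y\in Y$. The same bound $O(\tau^{-N-3})$ therefore
holds for the integral over $\{z\in S,\ |z|<\delta\}\times Y$. We
multiply that integral by $\tau^{N+2}$ and substitute $z/\tau$ for
$z$, which gives
\[
\int_Y\int_{S\cap\{|z|<\tau\delta\}}
\varphi\Big(\frac z\tau,y\Big)\cdot
\tau^Nv\Big(\frac z\tau,y\Big)\cdot
w_\tau\Big(\frac z\tau,y\Big)\,dA\,dy=O(\tau^{-1}).
\]
By \eqref{expansion} and \eqref{w}, the three factors tend to
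$\varphi(0,y)$, $P(z,y)$ and $e^{-z}\psi(y)$, and their product is
bounded by $C|z|^Ne^{-|z|/2}$ on the region of integration. Dominated
convergence yields
\[
\int_Y\psi(y)\,\varphi(0,y)\Big(\int_Se^{-z}P(z,y)\,dA\Big)dy=0.
\]
As $\psi\in C_c^\infty(Y)$ is arbitrary and $\varphi(0,y)\neq0$, the
inner integral, which is continuous in $y$, vanishes for every
$y\in Y$.

Reversing the $x_2$ axis preserves our normalization of $K$ and
exchanges $z$ with $\bar z$. So $\int_Se^{-\bar z}P(z,y)\,dA$ vanishes
for every $y\in Y$ as well. Theorem \ref{laplace} now gives
$P(\cdot,y)=0$ for all $y\in Y$, contrary to Lemma \ref{taylor}.
\end{proof}

\section{Proof of Theorem \ref{approx}}\label{secApprox}
Let $q_M$ be the Taylor polynomial of $q$ of degree $M-1$ in $x_1,x_2$
at $z=0$. It is a polynomial in $z$ and $\bar z$ with coefficients
smooth in $y$, and $|q-q_M|\le C|z|^M$ on $K$. With
$\partial_z=\frac12(\partial_1-i\partial_2)$ and
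$\dbar=\frac12(\partial_1+i\partial_2)$, put
\[
L_M=\Delta+q_M=4\partial_z\dbar+\Delta_y+q_M.
\]
For every smooth $a$, the product rule gives
\begin{equation}\label{conj}
L_M(e^{-\tau z}a)=e^{-\tau z}\big(L_Ma-4\tau\dbar a\big).
\end{equation}

Let $\A$ be the space of polynomials in $z$ and $\bar z$ whose
coefficients are smooth functions of $y$ supported in $\supp\psi$. The
operator $L_M$ maps $\A$ into $\A$. The operator $\dbar$ maps $\A$
\emph{onto} $\A$, because $c(y)z^p\bar z^{\,l}$ is the image of
$c(y)z^p\bar z^{\,l+1}/(l+1)$. Starting from $a_0=\psi$, we may
therefore choose $a_1,\dots,a_M\in\A$ in turn so that
\[
4\dbar a_{j+1}=L_Ma_j.
\]
Apply \eqref{conj} to each term of \eqref{w}. Since $\dbar a_0=0$, the
sum telescopes to $L_Mw_\tau=\tau^{-M}e^{-\tau z}L_Ma_M$. Hence, by
\eqref{decay}, we have on $K$
\[
|Lw_\tau|\le|L_Mw_\tau|+|q-q_M|\,|w_\tau|
\le C\big(\tau^{-M}+|z|^M\big)e^{-\tau|z|/2}\le C\tau^{-M},
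\]
the last step because $t^Me^{-t/2}$ is bounded for $t\ge0$. \qed

\section{Proof of Theorem \ref{laplace}}\label{secLaplace}
A homogeneous harmonic polynomial of degree $N$ in the plane has the
form $P=\alpha z^N+\beta\bar z^N$, with $\alpha,\beta\in\C$. For
$|\theta|\le\pi/4$,
\[
\int_0^\infty e^{-re^{i\theta}}r^{N+1}\,dr=(N+1)!\,e^{-i(N+2)\theta},
\]
so in polar coordinates
\[
\frac1{(N+1)!}\int_Se^{-z}P\,dA
=\int_{-\pi/4}^{\pi/4}
\big(\alpha e^{-2i\theta}+\beta e^{-2i(N+1)\theta}\big)\,d\theta
=\alpha+\mu\beta,
\]
where $\mu=\sin\big((N+1)\pi/2\big)/(N+1)$. The reflection
$z\mapsto\bar z$ exchanges $\alpha$ and $\beta$, so the two hypotheses
are
\[
\alpha+\mu\beta=0,\qquad\mu\alpha+\beta=0.
\]
If $N\ge1$, then $|\mu|<1$ and $\alpha=\beta=0$. If $N=0$, then
$\mu=1$ and $P=\alpha+\beta=0$. \qed

\begin{remark}
The right angle plays no special role. For a sector of opening
$\omega\in(0,\pi)$, the two equations become
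$\alpha\sin\omega+\mu\beta=0$ and $\mu\alpha+\beta\sin\omega=0$, with
$\mu=\sin((N+1)\omega)/(N+1)$. The ratio $\mu/\sin\omega$ is the mean
of the numbers $e^{i(N-2j)\omega}$, $0\le j\le N$, so its modulus is
less than one when $N\ge1$. Theorem \ref{main} therefore holds, with
the same proof, at a vertex of any convex polytope $K$. One takes $Y$
to be a small open subset of a codimension two face near the vertex,
and replaces the factor $1/2$ in \eqref{decay} by $\cos(\omega/2)$.
\end{remark}

\end{document}
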